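\documentclass[10pt,journal,twoside,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newcommand{\matc}{\mathcal{C}}
\newcommand{\matd}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bino}{Bino}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of Polyanskiy's bound on list-decoding radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polyanskiy bounded the radius up to which a binary code of a given rate can be
decoded with lists of size $L$, improving Blinovsky's bound for odd $L$ and low
rates. The main work in his proof is to find $L$ codewords that fit in a small
ball together with a prescribed codeword. This is done with the hypergraph
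Ramsey theorem, an analysis of joint types and the minimax theorem. Here the
same bound is proven, for all values of the parameters, without these tools.
The $L$ codewords are drawn independently from an exponentially tilted
distribution, the center of the ball is a threshold vote, and Chebyshev's
inequality completes the argument.
\end{abstract}

\section{Main result and discussion}

In list decoding, introduced by Elias and Wozencraft~\cite{PE57,JW58}, the
receiver may name $L$ candidates for the transmitted codeword. To limit the
number of adversarial errors that can be corrected in this way, one has to find
$L+1$ codewords in a small Hamming ball. A Plotkin-type count gives codewords
whose \emph{average} distance to some center is small. The difficulty is to
control the \emph{largest} distance, and the usual remedy is to extract a
highly regular subcode by Ramsey's theorem. In this paper we show that a
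variance estimate suffices, and obtain a short proof of the main theorem
of~\cite{YP16}.

Let us fix notation. Logarithms are natural, $h$ is the binary entropy
function, $|x-y|$ is the Hamming distance, and $x(i)$ is the $i$-th coordinate
of a word $x$. The Chebyshev radius of $S\subset\{0,1\}^n$ and the list-size
$L$ decoding radius of a code $\matc\subset\{0,1\}^n$ are
\begin{align*}
\rad(S)&\eqdef\min_{y\in\{0,1\}^n}\max_{x\in S}|x-y|\,,\\
\tau_L(\matc)&\eqdef\frac1n\Big(\min_{S\subset\matc,\ |S|=L+1}\rad(S)-1\Big)\,.
\end{align*}

The earlier work closest to ours is the following.
\begin{itemize}
\item Blinovsky~\cite{VB86} bounded $\tau_L$ in terms of the rate for every
$L$, using the Elias--Bassalygo reduction and repeated applications of Ramsey's
theorem.
\item Ashikhmin, Barg and Litsyn~\cite{ABL00} improved this bound for $L=2$ by
linear programming. Polyanskiy~\cite{YP16} combined the two methods to prove
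Theorem~\ref{th:main} below.
\item Alon, Bukh and Polyanskiy~\cite{ABP19}, studying zero-rate codes, found
another way to pass from average to largest distance. They round a fractional
center, use the minimax theorem to write the radius as a maximum of weighted
average radii, reduce to finitely many weights, and apply the hypergraph Ramsey
theorem with these weights as colors.
\item Ramsey's theorem is also used in the extensions to larger alphabets and
list recovery~\cite{RYZ22,RYZ23}, to general adversarial
channels~\cite{ZBJ19} and to error exponents~\cite{BD19}.
\end{itemize}

The statement of the bound involves four functions. The first is the exponent
of the Krawtchouk polynomials. For $\beta\in[0,\frac12]$ and
$0\le\xi\le\delta_\beta\eqdef\frac12-\sqrt{\beta(1-\beta)}$ it equals
\begin{equation}\label{eq:E}
E_\beta(\xi)\eqdef\xi\log(1-\omega)+(1-\xi)\log(1+\omega)-\beta\log\omega\,,
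\end{equation}
where $0\log0=0$ and
$\omega\in\big[\frac{\beta}{1-\beta},\sqrt{\frac{\beta}{1-\beta}}\,\big]$ is
the smaller root of
\begin{equation}\label{eq:omega}
(1-\beta)\omega^2-(1-2\xi)\omega+\beta=0\,.
\end{equation}
Since $\beta\le\omega\le1-\sqrt{2\xi}$, this function is jointly continuous in
$(\beta,\xi)$. Equation~\eqref{eq:omega} says that~\eqref{eq:E} is stationary
in $\omega$. Hence $E_\beta'(\xi)=\log\frac{1-\omega}{1+\omega}\le0$ and
\begin{equation}\label{eq:Eh}
E_\beta(\xi)\le E_\beta(0)=h(\beta)\,.
\end{equation}

Next, let $J$ consist of $0$ and all $j\in\{1,\ldots,L\}$ of the same parity as
$L$. For $j\in J$ and $W\sim\Bino(L,\nu)$ put
\begin{equation}\label{eq:g}
g_j(\nu)\eqdef\frac{\EE[\min(W,L+j-W)]}{L+j}\,.
\end{equation}
This is the function $g_j$ of~\cite{YP16}, because
$\min(w,L+j-w)=w-|2w-L-j|^+$. Finally, for $0\le\xi_0\le\frac12$ and
$0\le\xi_1\le2\xi_0(1-\xi_0)$ put
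\begin{align*}
I(\xi_0,\xi_1)&\eqdef h(\xi_0)-\xi_0h\big(\tfrac{\xi_1}{2\xi_0}\big)
 -(1-\xi_0)h\big(\tfrac{\xi_1}{2(1-\xi_0)}\big),\\
\theta(\xi_0,\xi_1)&\eqdef\max_{j\in J}\
 \xi_0g_j\big(1-\tfrac{\xi_1}{2\xi_0}\big)
 +(1-\xi_0)g_j\big(\tfrac{\xi_1}{2(1-\xi_0)}\big).
\end{align*}
Both functions are continuous, with value $0$ at $\xi_0=0$. For $\xi_0>0$ the
function $I(\xi_0,\cdot)$ decreases strictly from $h(\xi_0)$ to $0$.

\begin{theorem}[{\cite[Theorem 1]{YP16}}]\label{th:main}
Let $L\ge2$, $\beta\in[0,\frac12]$ and $R\ge h(\beta)$. If the codes
$\matc_n\subset\{0,1\}^n$ satisfy $|\matc_n|\ge e^{nR-o(n)}$ and
$|\matc_n|\to\infty$, then
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}\tau_L(\matc_n)\le\max_{\xi_0,\xi_1}\theta(\xi_0,\xi_1)\,,
\end{equation}
where the maximum is over the pairs with
\begin{equation}\label{eq:adm}
\begin{gathered}
0\le\xi_0\le\delta_\beta\,,\qquad0\le\xi_1\le2\xi_0(1-\xi_0)\,,\\
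I(\xi_0,\xi_1)=R+h(\beta)-2E_\beta(\xi_0)\,.
\end{gathered}
\end{equation}
\end{theorem}

The condition $|\matc_n|\to\infty$ matters only for $R=0$, where it excludes
codes of bounded size. We add three remarks on the ingredients of the proof.
\begin{enumerate}
\item The two opening reductions are taken from~\cite{YP16}. An estimate of
Kalai and Linial~\cite{KL95} places many codewords on a sphere around another
codeword, and Elias--Bassalygo averaging places many of those on a second
sphere. The Kalai--Linial estimate is quoted in~\cite{YP16}, and we use it in
the same way. For completeness only, Section~\ref{sec:kl} derives it. What we
replace is the geometric core, Lemmas 4--8 of~\cite{YP16}.

\item Lemma~\ref{th:tilt} finds a well-spread distribution with small
covariance on any large code. Decorrelation at a small cost in entropy is a
known idea. It appears as wringing~\cite{RA82}, as the pinning
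lemma~\cite{AM08,RT12} and, closest to our form, in Eldan's decomposition
theorem~\cite{RE20}, which has an elementary proof in~\cite{EM21}. We need a
single distribution rather than a decomposition, and the second-derivative test
provides one.

\item The geometric step, Lemma~\ref{th:key}, reaches accuracy $\epsilon$ with
$\exp\{O(L^2/\epsilon^2)\}$ codewords, where~\cite{YP16} needs an iterated
hypergraph Ramsey number.
\end{enumerate}

To see where the saving comes from, compare how the two proofs find codewords
$c_1,\ldots,c_L$ that share a small ball with the codeword $0$.
\begin{enumerate}
\item In~\cite{YP16}, Ramsey's theorem is applied for each tuple size up to
$L$, to make all joint types nearly equal. These types are shown to be nearly
symmetric, and then to be near a mixture of product distributions. The radius
is found by exchanging a minimum with a maximum and solving the resulting
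piecewise-linear problem.
\item Here $c_1,\ldots,c_L$ are i.i.d. Their law is exactly symmetric and the
column weights are exactly binomial, so nothing has to be approximated. Only
two expected distances occur, and one threshold balances them. The small
covariance keeps all $L+1$ distances near their expectations.
\end{enumerate}

\section{Proofs}

\subsection{Proof of Theorem~\ref{th:main}}

The theorem rests on the following fact, proven in Section~\ref{sec:key}.

\begin{lemma}\label{th:key}
Let $\epsilon>0$ and $\kappa=2(L+1)^2/\epsilon^2$, and let
$\matd\subset\{0,1\}^n$ have size at least $(L+1)^2e^{\kappa}$. Then there are
distinct nonzero $c_1,\ldots,c_L\in\matd$, an index $j\in J$ and a point
$\lambda\in[0,1]^n$ in the convex hull of $\matd$ such that
\[
\frac1n\rad(0,c_1,\ldots,c_L)\le\frac1n\sum_{i=1}^ng_j(\lambda_i)+\epsilon\,.
\]
\end{lemma}

We will also use that $g_j$ is concave. Indeed, $(L+j)g_j$ is the Bernstein
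polynomial of the concave sequence $\phi(w)=\min(w,L+j-w)$, so its second
derivative at $\nu$ is
\[
L(L-1)\,\EE[\phi(V+2)-2\phi(V+1)+\phi(V)]\le0\,,
\]
where $V\sim\Bino(L-2,\nu)$.

Pass to a subsequence along which $\tau_L(\matc_n)$ tends to its upper limit
$\tau$. Assume first that $0<h(\beta)<R$.

\emph{First sphere.} The estimate of Kalai and
Linial~\cite[Proposition 3.2]{KL95} says that for large $n$ there are a
codeword $c_0\in\matc_n$ and an integer $0\le w\le\delta_\beta n$ such that
$\matc_n'=\{c\in\matc_n:|c-c_0|=w\}$ satisfies
\begin{equation}\label{eq:kl}
|\matc_n'|\ge|\matc_n|\exp\{nh(\beta)-2nE_\beta(w/n)-o(n)\}\,.
\end{equation}
Translate the code so that $c_0=0$, and pass to a further subsequence along
which $w/n\to\xi_0$. Then $|\matc_n'|\ge e^{nR'-o(n)}$ with
\[
R'=R+h(\beta)-2E_\beta(\xi_0)\,.
\]
We have $R'>0$ by~\eqref{eq:Eh}, and $R'\le h(\xi_0)$ because
$|\matc_n'|\le\binom nw$. Hence $\xi_0>0$, and~\eqref{eq:adm} holds for some
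$\xi_1<2\xi_0(1-\xi_0)$.

\emph{Second sphere.} Fix $\xi$ with $\xi_1<\xi<2\xi_0(1-\xi_0)$ and let
$m=\lfloor\xi n/2\rfloor$. A given word of weight $w$ has exactly $m$ ones
outside a uniformly random $w$-element set $A$ of coordinates with probability
\[
\binom wm\binom{n-w}m\Big/\binom nw=e^{-nI(\xi_0,\xi)+o(n)}\,.
\]
Since $I(\xi_0,\xi)<R'$, we can choose $A$ so that the set $\matd_n$ of words
of $\matc_n'$ with this property has size tending to infinity.

Apply Lemma~\ref{th:key} to $\matd_n$. Every $\lambda$ in the convex hull of
$\matd_n$ has coordinate sum $w-m$ on $A$ and $m$ off $A$. By Jensen's
inequality,
\[
\sum_{i=1}^ng_j(\lambda_i)\le w\,g_j\Big(1-\frac mw\Big)
 +(n-w)\,g_j\Big(\frac m{n-w}\Big)\,.
\]
As $0,c_1,\ldots,c_L$ are $L+1$ distinct codewords, we get
$\tau\le\theta(\xi_0,\xi)+\epsilon$. Letting $\epsilon\to0$ and $\xi\to\xi_1$
gives $\tau\le\theta(\xi_0,\xi_1)$, which proves~\eqref{eq:main}.

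\emph{Endpoints.} If $R>0$ and $h(\beta)\in\{0,R\}$, take $\beta_k\to\beta$
with $0<h(\beta_k)<R$. For each $\beta_k$ we have found a pair that
satisfies~\eqref{eq:adm} and has $\theta\ge\tau$. By continuity, a limit point
of these pairs does the same for $\beta$.

If $R=0$, then $\beta=0$ and $\xi_1=2\xi_0(1-\xi_0)$, so the right side
of~\eqref{eq:main} is $\max_j\max_{\nu\le1/2}g_j(\nu)$. Two independent uniform
codewords differ in each coordinate with probability at most $\frac12$. So some
codeword, say $0$, has average distance at most $n/2$ to the code. By Markov's
inequality, for $0<\eta<1$ at least a fraction $\frac\eta{1+\eta}$ of the
codewords have weight at most $(1+\eta)n/2$. Lemma~\ref{th:key} for these words
and Jensen's inequality give $\tau\le\max_j\max_{\nu\le(1+\eta)/2}g_j(\nu)$.
Now let $\eta\to0$.\hfill$\square$

\subsection{Proof of Lemma~\ref{th:key}}\label{sec:key}

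We regard words as real vectors and write
$\langle u,v\rangle=\frac1n\sum_iu_iv_i$. The first task is to choose the
distribution from which the codewords are drawn.

\begin{lemma}\label{th:tilt}
For every nonempty $\matd\subset\{0,1\}^n$ and $\kappa>0$ there is a random
element $X$ of $\matd$ such that, for all $x\in\matd$ and $f\in\mathbb R^n$,
\[
\PP[X=x]\le\frac{e^\kappa}{|\matd|}\,,\qquad
\Var\langle f,X\rangle\le\frac{\langle f,f\rangle}{\kappa}\,.
\]
\end{lemma}

\begin{proof}
The smooth function
\[
\Phi(v)=\log\sum_{x\in\matd}e^{\kappa\langle v,x\rangle}
 -\frac\kappa2\langle v,v\rangle\,,\qquad v\in\mathbb R^n,
\]
tends to $-\infty$ at infinity, so it has a maximum at some point $\lambda$.
Let $\PP[X=x]$ be proportional to $e^{\kappa\langle\lambda,x\rangle}$. The
first two derivatives of $t\mapsto\Phi(\lambda+tf)$ at $t=0$ are
\[
\kappa\langle f,\EE X-\lambda\rangle=0\,,\qquad
\kappa^2\Var\langle f,X\rangle-\kappa\langle f,f\rangle\le0\,.
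\]
The second relation is the variance bound. The first gives
$\lambda=\EE X\in[0,1]^n$, so all the weights
$e^{\kappa\langle\lambda,x\rangle}$ lie in $[1,e^\kappa]$. This gives the bound
on $\PP[X=x]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:key}]
Let $X_0=0$, let $X_1,\ldots,X_L$ be independent copies of the word $X$ from
Lemma~\ref{th:tilt}, and let $\lambda=\EE X$. The column weight
$W_i=\sum_kX_k(i)$ has distribution $\Bino(L,\lambda_i)$. Take further
independent variables $U_1,\ldots,U_n$, uniform on $(0,1)$. For a real
threshold $s$ with $\lfloor L/2\rfloor\le s\le L$, define the center $Y$ and
the distances $d_0,\ldots,d_L$ by
\[
Y(i)=1\{W_i>s+U_i\}\,,\qquad d_k=\tfrac1n|X_k-Y|\,.
\]
The expectations $\EE d_k$ are continuous in $s$, and
$\EE d_1=\cdots=\EE d_L$ by symmetry.

\emph{Expectations.} Suppose that $Y$ is a coordinatewise majority vote, with
any tie-breaking, of $X_1,\ldots,X_L$ and $j$ copies of $X_0$. Then $Y(i)$
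disagrees with exactly $\min(W_i,L+j-W_i)$ of the $L+j$ voters, and
by~\eqref{eq:g}
\begin{equation}\label{eq:vote}
\frac{j\,\EE d_0+L\,\EE d_1}{L+j}=\frac1n\sum_{i=1}^ng_j(\lambda_i)\,.
\end{equation}
For every $s$ this holds with some $j\in J$. Indeed, choose an integer $t$ with
$L/2<t\le L$ and $t-1\le s\le t$. Then $Y(i)=1$ when $W_i>t$ and $Y(i)=0$ when
$W_i<t$, so $j=2t-L$ works. For $s=\lfloor L/2\rfloor$ we have
$Y(i)=1\{W_i>L/2\}$, so $j=0$ works as well.

If $\EE d_0\le\EE d_1$ at $s=\lfloor L/2\rfloor$, fix this $s$ and take $j=0$.
Otherwise, since $d_0=0$ at $s=L$, continuity lets us fix an $s$ with
$\EE d_0=\EE d_1$. In both cases~\eqref{eq:vote} gives a $j\in J$ such that
\begin{equation}\label{eq:mean}
\EE d_k\le\frac1n\sum_{i=1}^ng_j(\lambda_i)\,,\qquad k=0,\ldots,L\,.
\end{equation}

\emph{Variances.} The variance of a function of independent variables is at
most the sum, over the variables, of its expected conditional variance given
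all the others. This is the Efron--Stein
inequality~\cite[Theorem 3.1]{BLM13}, and we apply it to $d_k$ as a function of
$X_1,\ldots,X_L,U_1,\ldots,U_n$.

Fix all variables except $X_l$. Whether $X_k(i)\ne Y(i)$ then depends only on
the bit $X_l(i)$. Thus $d_k=\mathrm{const}+\langle f,X_l\rangle$ with
$f\in\{0,\pm1\}^n$, and its variance is at most $1/\kappa$ by
Lemma~\ref{th:tilt}. Changing a single $U_i$ changes $d_k$ by at most $1/n$.
Therefore
\[
\Var d_k\le\frac L\kappa+\frac1n\le\frac{L+1}\kappa\,,
\]
where $\kappa\le n$ follows from $e^\kappa\le|\matd|\le2^n$.

By Chebyshev's inequality, the probability that $d_k>\EE d_k+\epsilon$ for some
$k$ is at most $(L+1)^2/(\kappa\epsilon^2)=\frac12$. The probability that two
of $X_0,\ldots,X_L$ coincide is at most
$\binom{L+1}2e^\kappa/|\matd|<\frac12$. So there is an outcome in which neither
happens, and by~\eqref{eq:mean} the words $c_k=X_k$ and the center $Y$ are as
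required.
\end{proof}

\subsection{Proof of estimate~\eqref{eq:kl}}\label{sec:kl}

A reader willing to quote~\cite{KL95} may skip this subsection. It follows the
standard spectral form of the linear-programming argument of~\cite{MRRW77},
cf.~\cite{BN06,NS09}. Fix $0<\beta<\frac12$ and let $n$ be large. Implied
constants depend only on $\beta$.

Let $K_k(w)$ be the coefficient of $z^k$ in $G(z)=(1-z)^w(1+z)^{n-w}$. For a
word $x$ of weight $w$ we have $K_k(w)=\sum_{|v|=k}(-1)^{v\cdot x}$. The
functions $p_k=\binom nk^{-1/2}K_k$ are therefore orthonormal on the cube, have
nonnegative Fourier coefficients, and satisfy
\[
(n-2w)p_k=b_{k+1}p_{k+1}+b_kp_{k-1}\,,\quad b_k=\sqrt{k(n-k+1)}\,.
\]
Put $\ell=\lceil\sqrt n\,\rceil$, $t=\lceil\beta n\rceil+\ell$ and
\[
P=\sum_{r=0}^{\ell}a_rp_{t+r}\,,\qquad a_r=\sin(\pi r/\ell)\,.
\]
The $b_k$ increase for $k\le n/2$, and $a_{r-1}+a_{r+1}=2a_r\cos(\pi/\ell)$ for
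$0<r<\ell$. So for $0\le r\le\ell$ the coefficient of $p_{t+r}$ in $(n/2-w)P$
is at least $a_rb_t\cos(\pi/\ell)$, and no other $p_k$ occurs. Also
\[
b_t\cos(\pi/\ell)\ge n\sqrt{\beta(1-\beta)}+\Omega(\sqrt n)
 \ge\frac n2-\delta_\beta n+1\,.
\]
Hence $Q=(\delta_\beta n-w-1)P$ is a nonnegative combination of the $p_k$. It
follows that
\[
F=(\delta_\beta n-w)P^2=P^2+QP
\]
has Fourier coefficients $\hat F(v)\ge0$, with $\hat F(0)\ge\sum_ra_r^2\ge1$.
Thus
\[
\sum_{c,c'\in\matc_n}F(|c-c'|)
 =\sum_v\hat F(v)\Big(\sum_{c\in\matc_n}(-1)^{v\cdot c}\Big)^2\ge|\matc_n|^2.
\]
Since $F(w)\le0$ for $w>\delta_\beta n$, there are $c_0\in\matc_n$ and
$w\le\delta_\beta n$ with
\begin{equation}\label{eq:lp}
|\matc_n'|\,F(w)\ge|\matc_n|/n\,.
\end{equation}

It remains to bound $F(w)$. Let $\xi=w/n$ and take $\omega$
from~\eqref{eq:omega}. On the circle $z=\omega e^{i\varphi}$ we have
$|1\pm z|^2=1+\omega^2\pm2\omega\cos\varphi$, so $\log|G(z)|$ is a concave
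function of $\cos\varphi$. Its derivative at $\cos\varphi=1$ has the sign of
$(1-2\xi)(1+\omega^2)-2\omega$, which is nonnegative because
\[
\frac{2\omega}{1+\omega^2}\le2\sqrt{\beta(1-\beta)}\le1-2\xi\,.
\]
So $|G|$ is largest at $z=\omega$, and Cauchy's estimate gives
\[
|K_k(w)|\le\omega^{-k}G(\omega)=e^{nE_\beta(\xi)+O(\sqrt n)}
\]
for $t\le k\le t+\ell$. For these $k$ we also have
$\binom nk=e^{nh(\beta)+O(\sqrt n)}$. Therefore
$F(w)\le\exp\{2nE_\beta(\xi)-nh(\beta)+O(\sqrt n)\}$, and~\eqref{eq:lp}
yields~\eqref{eq:kl}.\hfill$\square$

\end{document}
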